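\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Om}[1]{\overline\Omega_{#1}\mathsf S}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Dynamical constraints on the Sch\"utzenberger group]
{Dynamical constraints on the Sch\"utzenberger group of a minimal subshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20M05, 37B10. Secondary 20E18, 37A20, 37B05}

\keywords{free profinite semigroup, projective profinite group, minimal
subshift, orbit equivalence, strictly ergodic model, linear recurrence}

\begin{abstract}
Every minimal subshift determines a maximal subgroup of a free profinite
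semigroup, called its Sch\"utzenberger group. We find out how far this
group is constrained by the dynamics. We show that a non-periodic
minimal subshift may be modified, keeping both its strong orbit
equivalence class and the measure-preserving systems it carries, so that
its group becomes any countably based projective profinite group with
the same abelianization. We obtain exact descriptions of the groups that
occur in a strong orbit equivalence class, in an orbit equivalence
class, and among the strictly ergodic models of an ergodic
transformation. The groups of linearly recurrent subshifts turn out to
be precisely the finitely generated projective profinite groups, whereas
no superlinear bound on the complexity restricts the group. We also
settle a problem of Almeida and Costa on free profinite semigroupoids.
\end{abstract}

\maketitle

\section{Introduction}

Free profinite semigroups supply the equations that define
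pseudovarieties of finite semigroups, and much work has gone into
describing their subgroups. Rhodes and Steinberg proved that their
closed subgroups are projective profinite groups~\cite{RS}. The maximal
subgroups are harder to identify, and most of the known ones come from
symbolic dynamics. Almeida attached to each irreducible subshift $\cX$
over a finite alphabet $A$ a maximal subgroup $G(\cX)$ of the free
profinite semigroup $\Om A$, now called the \emph{Sch\"utzenberger
group} of~$\cX$ (see~\cite{A05,AC13}). It is an invariant of topological
conjugacy.

This group has been computed for several families. It is free of
countable rank for non-periodic irreducible sofic subshifts~\cite{CS}.
It is free of finite rank for Arnoux-Rauzy subshifts~\cite{A05} and,
more generally, for minimal subshifts satisfying the tree
condition~\cite{AC16}. For primitive substitutions it has a computable
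presentation and need not be free~\cite{AC13,GO1}, and its maximal
pronilpotent quotient is known~\cite{GO2}. More recently, subshifts
given by sequences of substitutions were studied in~\cite{ACG1,ACG2},
where it is proved in particular that the rank of $G(\cX)$ is at most
the topological rank of~$\cX$.

For an arbitrary minimal subshift, Almeida and Costa showed that
$G(\cX)$ is an inverse limit of profinite completions of fundamental
groups of Rauzy graphs~\cite{AC16}. One of their motivations was to
reach subshifts of positive entropy. This leaves the question of what
the dynamics of $\cX$ says about $G(\cX)$. Even the range of possible
groups is listed as an open problem in the survey~\cite{A25}. The
purpose of this paper is to answer the question completely for the orbit
structure of $\cX$, for its ergodic theory in the uniquely ergodic case,
and for upper bounds on the order of growth of its complexity.

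Our main result (Theorem~\ref{t:main}) is the following. Let $\cY$ be a
non-periodic minimal subshift and let $P$ be a countably based
projective profinite group with the same abelianization as $G(\cY)$.
Then there is a minimal subshift $\cX$ with $G(\cX)\cong P$ which is
strongly orbit equivalent to $\cY$ and is also Borel conjugate to $\cY$
outside sets that are null for all invariant measures. If strong orbit
equivalence is not required, the hypothesis on the abelianization can be
weakened to a condition involving only the rational eigenvalues
of~$\cY$.

It follows that the strong orbit equivalence class determines the
abelianization of $G(\cX)$ and puts no further restriction on the group,
even when the entropy is prescribed (Corollary~\ref{c:soe}). For orbit
equivalence, the equalities describing the abelianization become
inequalities (Corollary~\ref{c:oe}). We also obtain a Jewett-Krieger
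theorem with prescribed group (Corollary~\ref{c:jk}). A non-periodic
ergodic transformation of finite entropy has a strictly ergodic symbolic
model with group $P$ if and only if, for each prime $p$, either $P$ maps
onto $\ZZ/p\ZZ$ or the transformation has the $p$-adic odometer as a
factor.

As for complexity, the groups of linearly recurrent subshifts are
exactly the finitely generated projective profinite groups
(Theorem~\ref{t:lr}), and every countably based projective profinite
group occurs below any superlinear bound (Theorem~\ref{t:slow}). Thus
the trivial group and the free pro-$p$ groups of finite rank occur for
linearly recurrent subshifts, and a strictly ergodic model of a
Bernoulli shift may have the same group $\hat\ZZ$ as a periodic orbit.
In particular, the rank of $G(\cX)$ may differ from the topological
rank, a phenomenon of which no example was known to the authors
of~\cite{ACG1}. Our constructions are not stationary, and they do not
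address the classification of the groups of primitive substitutions.

The proof of the main result rewrites a short initial segment of each
block in a hierarchical decomposition of~$\cY$. Reordering the edges of
a Bratteli diagram is a well-known way of changing a system within its
strong orbit equivalence class. Such realization results are due to
Boyle and Handelman~\cite{BH} and Sugisaki~\cite{Sug} for entropy, to
Ormes~\cite{Orm} for ergodic systems, and to Cecchi Bernales and
Donoso~\cite{CD} for complexity. Here the new order is dictated by a
non-commutative intertwining argument, in which projectivity and
Gasch\"utz's lemma show that the abelianization is the only obstruction.

The last section is independent of the others. Almeida and Costa asked
whether the free profinite semigroupoid over an inverse limit of finite
graphs is always the inverse limit of the corresponding free profinite
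semigroupoids~\cite{AC09,AC16}. They proved this for the graph of a
minimal subshift. We show that it fails for the graph of a mixing
subshift (Theorem~\ref{t:sgpd}).

\section{Profinite groups}

\subsection{Projective groups and inverse limits}

Our reference for profinite groups is~\cite{RZ}. Homomorphisms of
profinite groups and semigroups are assumed to be continuous, and
generation is meant topologically. The free group and the free profinite
group on a finite set $A$ are denoted $F(A)$ and $\hat F(A)$. A
homomorphism of free semigroups or groups and its extension to the free
profinite groups are denoted by the same symbol. For a profinite group
$P$, let $d(P)$ be the least cardinality of a generating set and, for a
prime $p$, let $d_p(P)$ be the dimension of $\Hom(P,\ZZ/p\ZZ)$.

The group $P$ is \emph{projective} if every homomorphism from $P$ lifts
along every epimorphism of profinite groups. Its abelianization
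$P^{\mathrm{ab}}$ is then torsion-free. A countably based torsion-free
abelian profinite group $V$ is isomorphic to $\prod_p\ZZ_p^{d_p(V)}$. We
also need Gasch\"utz's lemma~\cite[Proposition~2.5.4]{RZ}: if $E\to E'$
is an epimorphism of profinite groups and $d(E)\le k<\infty$, then every
generating $k$-tuple of $E'$ lifts to a generating $k$-tuple of~$E$.

In the following standard lemma, the connecting homomorphisms need not
be onto.

\begin{Lemma}\label{l:limit}
Let $S$ be the limit of an inverse sequence $(S_n)_n$ of profinite
semigroups and let $Q$ be a finite group. Every homomorphism $S\to Q$
factors through some $S_n$. Two homomorphisms $S_n\to Q$ that agree on
the image of $S$ agree on the image of $S_m$ for all large~$m$.
\end{Lemma}

\begin{proof}
The image $I_n$ of $S$ in $S_n$ is the intersection of the descending
chain of images $I_{n,m}$ of the $S_m$. The second assertion follows by
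compactness. A homomorphism $S\to Q$ factors through some $I_n$, and the
resulting map extends to a continuous function $f\colon S_n\to Q$. The
closed set of pairs $(s,t)$ with $f(st)\ne f(s)f(t)$ misses
$I_n\times I_n$, hence it misses $I_{n,m}\times I_{n,m}$ for large~$m$.
\end{proof}

\subsection{Approximation problems}

Let $s\colon P\to F$ be a homomorphism of profinite groups, with $F$
finitely generated. A \emph{problem at $s$} is a triple $(q,\pi,t)$
consisting of epimorphisms $q\colon F\to Q$ and $\pi\colon P\to H$ onto
finite groups and a homomorphism $t\colon H\to Q$ such that $qs=t\pi$. A
\emph{solution} consists of a finitely generated profinite group $F'$
and homomorphisms $s'\colon P\to F'$, $r\colon F'\to H$ and
$\tau\colon F'\to F$ such that
\[
rs'=\pi\qquad\text{and}\qquad q\tau=tr.
\]

Starting with $s_0\colon P\to F_0$, consider the following procedure. At
step $n\geq0$, a problem at $s_n$ is posed, and then a solution
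$(F_{n+1},s_{n+1},r_{n+1},\tau_n)$ of it is chosen.

\begin{Lemma}\label{l:intertwine}
If $P$ is countably based, then the problems may be posed, each in terms
of the preceding steps, so that $\varprojlim(F_n,\tau_n)\cong P$
whatever solutions are chosen.
\end{Lemma}

\begin{proof}
Fix a descending chain $(N_n)_n$ of open normal subgroups of $P$ with
trivial intersection. Let $r_0$ and $\pi_0$ map $F_0$ and $P$ onto the
trivial group~$H_0$. Denote by $F_k(n)$ the intersection of the open
normal subgroups of $F_k$ of index at most $n+1$. It is open, as $F_k$
is finitely generated.

At step $n$ we have $r_n\colon F_n\to H_n$ with $r_ns_n=\pi_n$. Choose
an epimorphism $q_n\colon F_n\to Q_n$ onto a finite group such that
$\ker q_n\subseteq\ker r_n$ and such that the image of $\ker q_n$ in
$F_k$ lies in $F_k(n)$ for all $k\le n$. Write $r_n=u_nq_n$. Let
$\pi_{n+1}\colon P\to H_{n+1}$ be the quotient by
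$N_{n+1}\cap\ker(q_ns_n)$, write $q_ns_n=t_n\pi_{n+1}$, and pose the
problem $(q_n,\pi_{n+1},t_n)$. We then have
\[
q_n\tau_n=(t_nu_{n+1})q_{n+1}\qquad\text{and}\qquad
\pi_n=(u_nt_n)\pi_{n+1}.
\]
Hence the $q_n$ induce a homomorphism $\varprojlim F_n\to\varprojlim
Q_n$, which is onto by compactness and injective by the choice of the
kernels. Likewise, the $\pi_n$ induce an isomorphism
$P\to\varprojlim H_n$. Finally, $\varprojlim Q_n$ and $\varprojlim H_n$
are both the limit of the sequence
$H_0\xleftarrow{u_0}Q_0\xleftarrow{t_0}H_1\xleftarrow{u_1}Q_1\leftarrow\cdots$.
\end{proof}

\section{Subshifts and directive sequences}

\subsection{Directive sequences}

We refer to~\cite{DP} for the standard facts recalled in this section.
The shift mapping is denoted $T$, and $L_n(\cX)$ is the set of blocks of
length $n$ of a subshift~$\cX$. Let $\cX$ be minimal and let $U$ be a
nonempty clopen subset. The \emph{return word} of $x\in U$ is
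$x_{[0,j-1]}$, where $j\geq1$ is least such that $T^jx\in U$. There are
finitely many return words to $U$. If $U'\subseteq U$, then each return
word to $U'$ is a product of return words to~$U$.

A \emph{substitution} is a homomorphism $\sigma\colon B^+\to A^+$, where
$A$ and $B$ are finite alphabets with at least two letters. It is
\emph{positive} if every letter of $A$ occurs in every $\sigma(b)$. It
is \emph{proper} if the words $\sigma(b)$ have a common first letter and
a common last letter. It is \emph{circular} if each element of $A^\ZZ$
can be written in at most one way as $T^k\sigma(y)$ with $y\in B^\ZZ$
and $0\le k<|\sigma(y_0)|$. Circular substitutions are injective and are
closed under composition.

In this paper, a \emph{directive sequence} is a sequence of positive
proper substitutions $\sigma_n\colon A_{n+1}^+\to A_n^+$, $n\ge0$. Put
$\sigma_{n,m}=\sigma_n\cdots\sigma_{m-1}$. The \emph{height} of
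$w\in A_n^+$ is $\ell_n(w)=|\sigma_{0,n}(w)|$, which is at least $2^n$.
The factors of the words $\sigma_{n,m}(b)$, with $m>n$ and $b\in A_m$,
are the blocks of a minimal subshift $\cX_n$. We say that the sequence
\emph{generates} $\cX=\cX_0$. For each $n$, every $x\in\cX$ is of the
form
\[
x=T^k\sigma_{0,n}(y),\qquad y\in\cX_n,\quad 0\le k<\ell_n(y_0).
\]
The sequence is \emph{recognizable} if $(y,k)$ is always unique, which
is the case if all $\sigma_n$ are circular. We then call $(y_0,k)$ the
\emph{address} of $x$ at level~$n$.

Suppose that the sequence is recognizable. The points with a given
address form a nonempty clopen set. The words $\sigma_{0,n}(b)$ are the
return words to the clopen set $U_n=\sigma_{0,n}(\cX_n)$, and so $\cX$
is not periodic. By properness, the sets $U_n$ decrease to a single
point. The address at level $n+1$ determines the one at level $n$: if
the former is $(b,k)$ and $\sigma_n(b)=waw'$ with
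$\ell_n(w)\le k<\ell_n(wa)$, then the latter is $(a,k-\ell_n(w))$.

We need a representation with large alphabets.

\begin{Lemma}\label{l:towers}
Every non-periodic minimal subshift $\cY$ is generated by a recognizable
directive sequence such that $|A_n|\to\infty$ and each $\sigma_{0,n}$ is
injective on~$A_n$.
\end{Lemma}

\begin{proof}
Fix $y\in\cY$. We construct clopen neighborhoods
$\cY=U_0\supseteq U_1\supseteq\cdots$ of $y$, and we take for $A_n$ the
set of return words to $U_n$. Given $U_n$, let $D$ be the set of points
that agree with $y$ on $[-N,N]$. For large $N$, the following hold:
\begin{enumerate}
\item membership in $U_n$ depends only on the coordinates in $[-N,N]$;
\item all points of $D$ have the same return word to $U_n$, and the same
preceding return word to $U_n$;
\item every element of $A_n$ appears as a return word between any two
visits of an orbit to $D$.
\end{enumerate}
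The last condition uses minimality and the fact that the least return
time to $D$ tends to infinity with $N$. Choose
$0=j_0<j_1<\dots<j_{n+2}$ with $T^{j_i}y\in D$ and with pairwise
distinct gaps. Let $U_{n+1}\subseteq D$ be a clopen set containing the
points $T^{j_i}y$ and no other $T^jy$ with $0\le j\le j_{n+2}$. Then
$|A_{n+1}|\ge n+2$.

The return word $b$ of a point $z\in U_{n+1}$ determines
$z_{[-N,|b|+N]}$. By~(1), it determines the visits of $z$ to $U_n$
during $[0,|b|]$, hence a factorization $\sigma_n(b)$ of $b$ into
elements of $A_n$. The substitution $\sigma_n$ is proper by~(2) and
positive by~(3), and $\sigma_{0,n}(b)$ is the word $b$ itself. The
two-sided sequences of successive return words of points of $U_n$ form a
minimal subshift having all $\sigma_{n,m}(b)$ as blocks, which must be
$\cY_n$. If $z=T^k\sigma_{0,n}(y')$ with $y'\in\cY_n$ and
$0\le k<\ell_n(y'_0)$, then $T^{-k}z$ is the last visit of $z$ to $U_n$
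at a nonpositive time, and $y'$ is its sequence of return words. This
proves recognizability.
\end{proof}

\subsection{Orbit equivalence}

The \emph{dimension group} $K^0(\cZ)$ of a Cantor minimal system
$(\cZ,T)$ is the quotient of $C(\cZ,\ZZ)$ by the functions $g\circ T-g$.
It is ordered by the classes of nonnegative functions, with the class of
$1$ as unit. Its quotient by the classes with integral zero for all
invariant measures is denoted $K^0_{\mathrm{red}}(\cZ)$.

Two systems are \emph{orbit equivalent} if some homeomorphism maps
orbits onto orbits, and \emph{strongly} so if each of its two time
changes has at most one discontinuity. Giordano, Putnam and Skau proved
that the unital ordered groups $K^0$ and $K^0_{\mathrm{red}}$ are
complete invariants of strong orbit equivalence and of orbit
equivalence, respectively~\cite{GPS}. We write $d_p(\cZ)$ for the
dimension of $K^0(\cZ)/pK^0(\cZ)$.

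If $\cX$ is generated by a recognizable directive sequence, then the
addresses give a generating sequence of Kakutani-Rokhlin partitions with
bases $U_n$. Therefore~\cite{HPS,DP}, as a unital ordered group,
\begin{equation}\label{eq:K0}
K^0(\cX)\cong\varinjlim\ZZ^{A_n},
\end{equation}
where the unit is $(1,\dots,1)\in\ZZ^{A_0}$ and $f\in\ZZ^{A_n}$ is sent
to $b\mapsto\sum_a|\sigma_n(b)|_a\,f(a)$. Here $|w|_a$ is the number of
occurrences of $a$ in $w$.

A prime $p$ is an \emph{odometer prime} of a minimal system if all roots
of unity of $p$-power order are eigenvalues with continuous
eigenfunctions. This means that the $p$-adic odometer is a factor. For
an ergodic transformation we use the same term, with measurable
eigenfunctions.

\subsection{Almost Borel conjugacy}

Two subshifts are \emph{almost Borel conjugate} if there is a
shift-commuting Borel bijection between invariant Borel subsets that
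have full measure for all invariant probability measures. Their
invariant measures are then in affine bijection, corresponding measures
giving isomorphic systems. In particular, the subshifts have the same
topological entropy.

\begin{Lemma}\label{l:borel}
Let $(\sigma_n)_n$ and $(\tau_n)_n$ be recognizable directive sequences
over the same alphabets, and let $\ell_n$ be the heights of the first.
Suppose that, for all $n$ and $b\in A_{n+1}$, there are factorizations
$\sigma_n(b)=u_nv_b$ and $\tau_n(b)=z_bv_b$ with
\[
\ell_n(z_b)=\ell_n(u_n)\le2^{-n}\ell_{n+1}(b).
\]
Then the subshifts that they generate are almost Borel conjugate.
\end{Lemma}

\begin{proof}
By induction, both sequences have the same heights. Call a point of
either subshift \emph{good} if its addresses $(b_n,k_n)$ are such that
$k_n\to\infty$, $\ell_n(b_n)-k_n\to\infty$, and
$k_{n+1}\ge\ell_n(u_n)$ for all large~$n$.

For an invariant measure, addresses with the same letter have the same
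probability. Hence $k_{n+1}<\ell_n(u_n)$ has probability at most
$2^{-n}$, and $\min\{k_n,\ell_n(b_n)-k_n\}<j$ has probability at most
$2j\cdot2^{-n}$. By the Borel-Cantelli lemma, almost every point is
good.

When $k_{n+1}\ge\ell_n(u_n)$, the address at level $n$ is read in the
common suffix $v_{b_{n+1}}$, so it is computed from $(b_{n+1},k_{n+1})$
by the same rule in both subshifts. By compactness, for each good point
of one subshift there is a point of the other with the same addresses at
all large levels. That point is good. It is unique, because these
addresses determine arbitrarily long central blocks. We thus obtain a
Borel bijection between the sets of good points.

If $x$ is good then, for large $n$, the address of $T^{\pm1}x$ is
$(b_n,k_n\pm1)$, and $k_{n+1}\ge\ell_n(u_n)+k_n>\ell_n(u_n)$. Hence
$T^{\pm1}x$ is good, and the bijection commutes with~$T$.
\end{proof}

\section{Rauzy graphs and return words in the study of $G(\cX)$}

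Let $\cX\subseteq A^\ZZ$ be a minimal subshift and let $x\in\cX$. In the
closure in $\Om A$ of the set of blocks of $\cX$, consider the infinite
elements having all $x_{[0,k]}$ as prefixes and all $x_{[-k,-1]}$ as
suffixes. They form a maximal subgroup $G_x$, whose isomorphism class is
$G(\cX)$. This group is countably based, and it is projective
by~\cite{RS}.

We use two results from~\cite{AC16}. The \emph{Rauzy graph}
$\Sigma_n(\cX)$ has vertex set $L_n(\cX)$ and edge set $L_{n+1}(\cX)$,
each edge going from its prefix to its suffix of length $n$. Erasing the
first and last letters maps $\Sigma_{2n+2}(\cX)$ to $\Sigma_{2n}(\cX)$.
By~\cite[Corollary~8.13]{AC16},
\begin{equation}\label{eq:rauzy}
G(\cX)\cong\varprojlim\hat\pi_1\bigl(\Sigma_{2n}(\cX),x_{[-n,n-1]}\bigr),
\end{equation}
where $\hat\pi_1$ is the profinite completion of the fundamental group.
Next, let $R_n(x)$ be the set of return words to the set of points that
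agree with $x$ on $[-n,n-1]$. If $\cX$ is not periodic then,
by~\cite[Lemma~5.3]{AC16},
\begin{equation}\label{eq:return}
G_x=\bigcap_{n\ge1}\overline{\langle R_n(x)\rangle}.
\end{equation}

We first collect the constraints that will turn out to be the only ones.
For primitive substitutions, the numbers $d_p(G(\cX))$ were computed
in~\cite{GO2}.

\begin{Prop}\label{p:necessary}
Let $\cX$ be a non-periodic minimal subshift and let $p$ be a prime.
\begin{enumerate}
\item We have $d_p(G(\cX))=d_p(\cX)$.
\item If $d_p(G(\cX))=0$, then $p$ is an odometer prime of $\cX$.
\item We have $d(G(\cX))\le1+\liminf|L_n(\cX)|/n$ whenever the right
side is finite.
\end{enumerate}
\end{Prop}

\begin{proof}
By~\eqref{eq:rauzy} and Lemma~\ref{l:limit}, $\Hom(G(\cX),\ZZ/p\ZZ)$ is
the direct limit of the groups $H^1(\Sigma_{2n}(\cX),\ZZ/p\ZZ)$. The
$n$th group is that of the $\ZZ/p\ZZ$-valued functions on $\cX$
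depending on the coordinates in $[-n,n]$, modulo the functions
$g\circ T-g$ with $g$ depending on the coordinates in $[-n,n-1]$. The
limit is $K^0(\cX)/pK^0(\cX)$, which proves~(1).

If this quotient is zero then, for each $j$, we can write
$1=p^jf+g\circ T-g$ with $f,g\in C(\cX,\ZZ)$. Then $\exp(2\pi ig/p^j)$
is an eigenfunction for $\exp(2\pi i/p^j)$, which proves~(2).

The mapping $\Sigma_{2n+2}(\cX)\to\Sigma_{2n}(\cX)$ factors through
$\Sigma_{2n+1}(\cX)$. By~\eqref{eq:rauzy} and Lemma~\ref{l:limit}, a
finite quotient $Q$ of $G(\cX)$ is therefore a quotient of the
fundamental group of $\Sigma_n(\cX)$ for all large $n$. Hence
$d(Q)-1\le|L_{n+1}(\cX)|-|L_n(\cX)|$ for all large $n$, and (3) follows
by summation.
\end{proof}

The next proposition is close to results of~\cite{ACG1} on profinite
images of recognizable directive sequences. We include a short proof.

\begin{Prop}\label{p:group}
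If $\cX$ is generated by a directive sequence $(\tau_n)_n$ of circular
substitutions, then $G(\cX)\cong\varprojlim(\hat F(A_n),\tau_n)$.
\end{Prop}

\begin{proof}
Let $x$ be the point common to all $U_n$. The set
$C_n=\tau_{0,n}(A_n)$ of return words to $U_n$ is a finite code. By a
theorem of Margolis, Sapir and Weil~\cite{MSW}, $\tau_{0,n}$ identifies
$\Om{A_n}$ with the closed subsemigroup $S_n$ of $\Om{A_0}$ generated by
$C_n$. The sets $U_n$ form a neighborhood basis at $x$, and so do the
central cylinders around $x$. Hence each of the descending chains
$(\langle C_n\rangle)_n$ and $(\langle R_n(x)\rangle)_n$ is cofinal in
the other, and \eqref{eq:return} gives $G_x=\bigcap_nS_n$.

The canonical projections $S_n\to\hat F(A_n)$ are onto and compatible,
so they induce an onto homomorphism $G_x\to\varprojlim\hat F(A_n)$. By
Lemma~\ref{l:limit}, each homomorphism from $G_x$ to a finite group
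extends to some $S_n$, and therefore factors through $\hat F(A_n)$.
Since $G_x$ is a profinite group, the induced homomorphism is injective.
\end{proof}

\section{Changing the group of a minimal subshift}

Throughout this section, $\cY$ is a non-periodic minimal subshift,
$(\sigma_n)_n$ is a directive sequence for it as in
Lemma~\ref{l:towers}, and $P$ is a countably based projective profinite
group. We treat two cases at the same time.
\begin{enumerate}
\item[(a)] We assume that $d_p(P)=d_p(\cY)$ for all $p$. We put
$\Lambda_m=\ZZ^{A_m}$ and let $\chi_m\colon F(A_m)\to\Lambda_m$ be the
abelianization.
\item[(b)] We assume that $d_p(P)\ge1$ whenever $p$ is not an odometer
prime of $\cY$. We put $\Lambda_m=g_m\ZZ$, where $g_m$ is the greatest
common divisor of the heights of the letters of $A_m$, and let
$\chi_m\colon F(A_m)\to\Lambda_m$ extend the height.
\end{enumerate}
We call $\chi_m(w)$ the \emph{weight} of $w$. In both cases $\chi_m$ is
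onto, the weight of a word determines its height, and there are
homomorphisms $M_{k,m}\colon\Lambda_m\to\Lambda_k$ such that
$\chi_k\sigma_{k,m}=M_{k,m}\chi_m$. We keep this notation for the
profinite completions. The kernel of $\chi_m$ in $\hat F(A_m)$ is the
closure of its kernel in $F(A_m)$. Let $V=\varprojlim\hat\Lambda_m$.

\begin{Lemma}\label{l:lambda}
There is an epimorphism $\lambda\colon P\to V$ which, in case
\textup{(a)}, induces an isomorphism $P^{\mathrm{ab}}\to V$.
\end{Lemma}

\begin{proof}
The group $V$ is countably based, abelian and torsion-free. In case~(a),
Lemma~\ref{l:limit} and~\eqref{eq:K0} give $d_p(V)=d_p(\cY)=d_p(P)$ for
all $p$, so that $V\cong P^{\mathrm{ab}}$.

In case~(b), $V=\bigcap_mg_m\hat\ZZ$ is the product of the $\ZZ_p$ over
the primes $p$ whose exponent in $g_m$ stays bounded. A continuous
eigenfunction for a root of unity of order $p^j$ takes finitely many
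values. It is therefore constant on $U_m$ for large $m$, and then $p^j$
divides $g_m$. Thus no odometer prime occurs in $V$, and
$P^{\mathrm{ab}}$ maps onto~$V$.
\end{proof}

Fix such a $\lambda$, with components $\lambda_m\colon P\to\hat\Lambda_m$.
The next lemma solves an approximation problem up to an error of weight
zero.

\begin{Lemma}\label{l:lift}
Let $s\colon P\to\hat F(A_k)$ satisfy $\chi_ks=\lambda_k$. Let
$(q,\pi,t)$ be a problem at $s$, with groups $Q$ and $H$, and put
$C=q(\ker\chi_k)$. For all large $m$, there are homomorphisms
$s'\colon P\to\hat F(A_m)$ and $r\colon\hat F(A_m)\to H$ such that
$\chi_ms'=\lambda_m$, $rs'=\pi$, and $tr$ agrees with $q\sigma_{k,m}$
modulo~$C$.
\end{Lemma}

\begin{proof}
Let $N=\pi(\ker\lambda)$. We have $t(N)=qs(\ker\lambda)\subseteq C$.
Hence $\pi$, $t$ and $q$ induce homomorphisms
\[
\bar\pi\colon V\to H/N,\qquad\bar t\colon H/N\to Q/C,\qquad
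\bar q\colon\hat\Lambda_k\to Q/C,
\]
the first of which is onto. From $t\pi=qs$ we get
$\bar t\bar\pi\lambda=\bar q\lambda_k$. As $\lambda$ is onto,
$\bar t\bar\pi$ is the composite of $\bar q$ with the projection
$V\to\hat\Lambda_k$. By Lemma~\ref{l:limit}, for all large $m$ the
mapping $\bar\pi$ factors through an epimorphism
$\rho\colon\hat\Lambda_m\to H/N$ such that
\begin{equation}\label{eq:rho}
\bar t\rho=\bar qM_{k,m}.
\end{equation}
We may also assume that $|A_m|>|H|$. Consider the profinite group
\[
E=\{(h,v)\in H\times\hat\Lambda_m\mid hN=\rho(v)\}.
\]
It projects onto $\hat\Lambda_m$ with kernel $N\times\{0\}$.

We claim that there is $r\colon\hat F(A_m)\to H$ such that $(r,\chi_m)$
maps $\hat F(A_m)$ onto $E$. In case~(b), $\hat\Lambda_m$ is procyclic,
so $d(E)\le|H|+1\le|A_m|$. The claim then follows from Gasch\"utz's
lemma applied to $E\to\hat\Lambda_m$. In case~(a), $N$ is the commutator
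subgroup of $H$. Gasch\"utz's lemma applied to $H\to H/N$ lifts
$\rho\chi_m$ to an epimorphism $r\colon\hat F(A_m)\to H$. The image of
$(r,\chi_m)$ lies in $E$ and projects onto $\hat\Lambda_m$. It contains
$N\times\{0\}$, which is the image of the commutator subgroup. Hence it
is $E$, and the claim holds.

The homomorphism $(\pi,\lambda_m)$ takes its values in $E$. Since $P$ is
projective, it lifts along $(r,\chi_m)$ to the required $s'$. Finally,
modulo $C$, the mappings $tr$ and $q\sigma_{k,m}$ become
$\bar t\rho\chi_m$ and $\bar qM_{k,m}\chi_m$, which are equal
by~\eqref{eq:rho}.
\end{proof}

We now remove the error by rewriting a short prefix.

\begin{Lemma}\label{l:words}
Let $q\colon\hat F(A_k)\to Q$ be an epimorphism onto a finite group, let
$C=q(\ker\chi_k)$, and let $0<\varepsilon<1$. The following holds for
all large $m$. If a homomorphism $\varphi\colon\hat F(A_m)\to Q$ agrees
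with $q\sigma_{k,m}$ modulo $C$, then there is a positive proper
circular substitution $\tau\colon A_m^+\to A_k^+$ with $q\tau=\varphi$
for which there are factorizations $\sigma_{k,m}(b)=uv_b$ and
$\tau(b)=z_bv_b$ satisfying
\[
\chi_k(z_b)=\chi_k(u)\qquad\text{and}\qquad
\ell_k(u)\le\varepsilon\,\ell_m(b)\qquad(b\in A_m).
\]
\end{Lemma}

\begin{proof}
Put $e=|Q|$. For each $g\in C$, choose an element of $F(A_k)$ of weight
zero that is mapped to $g$. Replace in it each inverse letter $a^{-1}$
by $a^{e-1}$. This does not change its image in $Q$, and it adds
$e\chi_k(a)$ to the weight at each replacement. By appending suitable
powers $a^e$, we obtain words $w_g\in A_k^+$, $g\in C$, all of the same
weight and with $q(w_g)=g$. Let $L$ be the maximum of their lengths.

Let $c$ be the last letter of the words $\sigma_k(b)$, and choose
$a\in A_k\setminus\{c\}$. Since $\cY_k$ is minimal, there is $R$ such
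that $a^{R+1}$ is not one of its blocks. Put $K=(L+3)(R+1)$.

By properness, for each $j>k$ there is a letter $a_j\in A_j$ such that
$u=\sigma_{k,j}(a_j)$ is a prefix of $\sigma_{k,m}(b)$ for all $m>j$ and
$b\in A_m$. By positivity, we can fix $j$ so that every letter of $A_k$
occurs more than $K+L+2$ times in $u$. Take $m>j$ so large that
$\ell_k(u)\le\varepsilon\ell_m(b)$ for all $b\in A_m$, and write
$\sigma_{k,m}(b)=uv_b$. The word $v_b$ ends with $c$.

Delete from $u$ as many occurrences of each letter as there are in
$a^Kcw_1c$, where $1$ is the identity of $C$. The remaining word $f$
contains all letters. For every $g\in C$, the word $a^Kcw_gcf$ has the
same weight as $u$. Hence
\[
q(a^Kcw_gcfv_b)=q(a^Kc)\cdot g\cdot q(cfv_b)
\]
lies in the coset $q(\sigma_{k,m}(b))C$. As $g$ runs over the normal
subgroup $C$, it runs over the whole coset. Choose $g=g(b)$ giving the
value $\varphi(b)$, and set
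\[
z_b=a^Kcw_{g(b)}cf,\qquad\tau(b)=z_bv_b.
\]
The substitution $\tau$ is positive and proper, and $q\tau=\varphi$.

It remains to check circularity. The word $fv_b$ is obtained from the
block $\sigma_{k,m}(b)$ of $\cY_k$ by deleting some letters, at most
$L+2$ of which differ from $a$. Its runs of the letter $a$ thus have
length at most $(L+3)R<K$. Also $|w_g|<K$. Therefore, in a two-sided
concatenation of words $\tau(b)$, the word $a^K$ occurs exactly at the
beginnings of these words. Moreover, $z_b$ is the only prefix of
$\tau(b)$ of height $\ell_k(u)$. So $\tau(b)$ determines $v_b$, hence
$\sigma_{k,m}(b)$, hence $b$, because $\sigma_{0,m}$ is injective on
letters.
\end{proof}

We can now prove the main result. Note that, by
Proposition~\ref{p:necessary}, the hypothesis in its first part says
that $P$ and $G(\cY)$ have isomorphic abelianizations.

\begin{Thm}\label{t:main}
Let $\cY$ be a non-periodic minimal subshift and let $P$ be a countably
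based projective profinite group.
\begin{enumerate}
\item[(a)] If $d_p(P)=d_p(\cY)$ for every prime $p$, then there is a
minimal subshift $\cX$ with $G(\cX)\cong P$ that is both strongly orbit
equivalent and almost Borel conjugate to~$\cY$.
\item[(b)] If $d_p(P)\ge1$ for every prime $p$ that is not an odometer
prime of $\cY$, then there is a minimal subshift $\cX$ with
$G(\cX)\cong P$ that is almost Borel conjugate to~$\cY$.
\end{enumerate}
In both cases, $\cX$ may be taken over the alphabet of~$\cY$.
\end{Thm}

\begin{proof}
Put $m_0=0$. By projectivity, there is $s_0\colon P\to\hat F(A_0)$ with
$\chi_0s_0=\lambda_0$. We run the procedure of
Lemma~\ref{l:intertwine}, keeping $F_n=\hat F(A_{m_n})$ and
$\chi_{m_n}s_n=\lambda_{m_n}$.

Let $(q,\pi,t)$ be the problem posed at $s_n$. Choose $m_{n+1}>m_n$
large enough for Lemmas~\ref{l:lift} and~\ref{l:words}, with $k=m_n$ and
$\varepsilon=2^{-n-1}$. The first lemma provides $s_{n+1}$ and
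$r_{n+1}$. The second, applied to $\varphi=tr_{n+1}$, provides a
positive proper circular substitution $\tau_n$ with $q\tau_n=tr_{n+1}$.
These data solve the problem.

Let $\cX$ be the minimal subshift generated by $(\tau_n)_n$. By
Proposition~\ref{p:group} and Lemma~\ref{l:intertwine}, we have
$G(\cX)\cong P$. The sequence $(\sigma_{m_n,m_{n+1}})_n$ is recognizable
and generates $\cY$. Since the weight determines the height,
Lemma~\ref{l:borel} applies to these two sequences, so $\cX$ and $\cY$
are almost Borel conjugate.

In case~(a), each letter occurs equally often in $\tau_n(b)$ and in
$\sigma_{m_n,m_{n+1}}(b)$. By~\eqref{eq:K0}, the unital ordered groups
$K^0(\cX)$ and $K^0(\cY)$ are isomorphic, so $\cX$ and $\cY$ are
strongly orbit equivalent.
\end{proof}

\section{An application: orbit equivalence classes and ergodic models}

In this section, $P$ denotes a countably based projective profinite
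group. Recall that no other group can be a Sch\"utzenberger group.

\begin{Cor}\label{c:soe}
Let $\cZ$ be a Cantor minimal system and let $0\le h<\infty$. There is a
minimal subshift of entropy $h$ and with group $P$ that is strongly
orbit equivalent to $\cZ$ if and only if $d_p(P)=d_p(\cZ)$ for every
prime~$p$.
\end{Cor}

\begin{proof}
Necessity follows from Proposition~\ref{p:necessary}(1). By Sugisaki's
theorem~\cite{Sug}, $\cZ$ is strongly orbit equivalent to a minimal
subshift $\cY$ of entropy $h$. Apply Theorem~\ref{t:main}(a) to~$\cY$.
\end{proof}

\begin{Cor}\label{c:oe}
Let $\cZ$ be a Cantor minimal system, let $D=K^0_{\mathrm{red}}(\cZ)$,
and let $0\le h<\infty$. There is a minimal subshift of entropy $h$ and
with group $P$ that is orbit equivalent to $\cZ$ if and only if
$d_p(P)\ge\dim D/pD$ for every prime~$p$.
\end{Cor}

\begin{proof}
If $\cX$ is orbit equivalent to $\cZ$, then $K^0(\cX)$ maps onto $D$,
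and the inequalities follow from Proposition~\ref{p:necessary}(1).

Conversely, choose countable cardinals $k_p$ with
$d_p(P)=k_p+\dim D/pD$. Let $I$ be the direct sum, over all $p$, of
$k_p$ copies of the localization $\ZZ_{(p)}$. Order $D\oplus I$ by
declaring a nonzero element positive when its first component is
strictly positive, and give it the unit of $D$. This is a non-cyclic
simple dimension group whose subgroup of infinitesimals is $I$
(cf.~\cite[Chapter~4]{Eff}). By~\cite{HPS}, it is $K^0(\cZ')$ for some
Cantor minimal system $\cZ'$. Then $K^0_{\mathrm{red}}(\cZ')\cong D$ and
$d_p(\cZ')=d_p(P)$ for all $p$. Apply Corollary~\ref{c:soe} to~$\cZ'$.
\end{proof}

A \emph{strictly ergodic symbolic model} of an ergodic transformation is
a minimal subshift with a unique invariant probability measure, for
which it is isomorphic to the given transformation.

\begin{Cor}\label{c:jk}
Let $S$ be an invertible ergodic transformation of a non-atomic Lebesgue
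probability space, with finite entropy. Then $S$ has a strictly ergodic
symbolic model with group $P$ if and only if $d_p(P)\ge1$ for every
prime $p$ that is not an odometer prime of~$S$.
\end{Cor}

\begin{proof}
Necessity follows from Proposition~\ref{p:necessary}(2). For the
converse, by Theorem~\ref{t:main}(b), it suffices to find a strictly
ergodic symbolic model $\cY$ having all odometer primes of $S$ as
odometer primes. If $S$ has no odometer primes, this is the finite
entropy form of the Jewett-Krieger theorem~\cite{DGS}.

Otherwise, let $\mathcal O$ be the odometer $\prod\ZZ_p$, the product
being over the odometer primes of $S$. Ormes proved the
following~\cite{Orm}: if every root of unity that is a continuous
eigenvalue of a Cantor minimal system is an eigenvalue of $S$, then some
strongly orbit equivalent system has an invariant measure for which it
is isomorphic to $S$. Apply this to $\mathcal O$, obtaining a system
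$\cZ$. Since $K^0(\cZ)\cong K^0(\mathcal O)$, the system $\cZ$ is
uniquely ergodic and has the same odometer primes as $\mathcal O$.

Being uniquely ergodic with finite entropy, $\cZ$ is asymptotically
$h$-expansive. Such an aperiodic zero-dimensional system is a factor of
a subshift by a map that is bijective on invariant measures and is an
isomorphism for each of them~\cite[Section~3]{BD}. That subshift is
uniquely ergodic, and the support $\cY$ of its measure is minimal and
maps onto $\cZ$. Hence $\cY$ is the required model.
\end{proof}

For instance, the groups of the strictly ergodic symbolic models of a
weakly mixing transformation of finite entropy are exactly the countably
based projective profinite groups that map onto $\hat\ZZ$.

\section{Subshifts of low complexity}

Call \emph{elementary} a substitution of $A^+$ that multiplies one
letter, on the left or on the right, by another letter, and fixes the
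rest. Elementary substitutions are circular and extend to automorphisms
of $F(A)$. For $a\in A$, let $\eta_a$ fix $a$ and send $b$ to $ab$ for
all $b\ne a$. Let $\theta_A$ be the product of all the $\eta_a$, in some
fixed order. It is a positive substitution and a product of elementary
ones, and the words $\theta_A(b)$ have a common first letter.

A minimal subshift is \emph{linearly recurrent} if there is a constant
$K$ such that each block $w$ occurs in every block of length $K|w|$. Its
complexity $|L_n(\cX)|$ is then $O(n)$. A directive sequence, in our
sense, with finitely many distinct terms generates a linearly recurrent
subshift~\cite[Proposition~1.1]{Dur}.

\begin{Thm}\label{t:lr}
A profinite group is the Sch\"utzenberger group of a non-periodic
linearly recurrent subshift if and only if it is finitely generated and
projective.
\end{Thm}

\begin{proof}
Necessity follows from Proposition~\ref{p:necessary}(3). Let $P$ be
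projective with $d(P)\le d$, where $2\le d<\infty$. Put
$A'=\{a_1,\dots,a_d\}$ and $A=A'\cup\{b_1,\dots,b_d\}$. Define $\kappa$
by
\[
\kappa(a_2)=a_1a_2,\qquad\kappa(b_1)=a_1a_2a_2,
\]
the other letters being fixed. It is circular, since the images of
letters are distinct and begin exactly at the letters other than $a_2$.
Let $\mathcal E$ consist of $\kappa$, the elementary substitutions and
the permutations of $A$. Let $\vartheta=\theta_A\eta'$, where $\eta'$
multiplies each letter other than $a_1$ on the right by $a_1$. Then
$\vartheta$ extends to an automorphism of $F(A)$, and
$\mathcal S=\vartheta\mathcal E$ is a finite set of positive proper
circular substitutions containing~$\vartheta$.

Fix a finite group $Q$. The endomorphisms of $F(A)$ act by composition
on the finite set $\Hom(F(A),Q)$. Call an endomorphism \emph{available}
if it acts as some nonempty product of elements of $\mathcal S$.
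Available endomorphisms form a semigroup. The inverse of an available
automorphism is available, since automorphisms act as permutations of a
finite set. Thus $\vartheta^{-1}$ is available. Hence so are $\kappa$
and all elements of the group $\Gamma$ generated by the elementary
substitutions and the permutations.

Let $\beta\in\Gamma$ agree with $\kappa$ on letters, except that
$\beta(b_1)=a_1a_2a_2b_1$. Then $\kappa\beta^{-1}$ erases $b_1$ and
fixes the other letters. Conjugating by permutations and multiplying, we
see that the endomorphism $\delta$ erasing all $b_i$ and fixing all
$a_i$ is available. Given $w_1,\dots,w_d\in F(A')$, let
$\gamma\in\Gamma$ fix each $a_i$ and send $b_i$ to $b_iw_i$, and let
$\xi$ exchange each $a_i$ with $b_i$. Then $\delta\gamma\xi\delta$ is
available, and it is given by
\begin{equation}\label{eq:available}
a_i\mapsto w_i,\qquad b_i\mapsto1\qquad(1\le i\le d).
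\end{equation}

We run the procedure of Lemma~\ref{l:intertwine} with $F_n=\hat F(A)$
and $s_0$ trivial, keeping $s_n(P)\subseteq\hat F(A')$. Let $(q,\pi,t)$
be the problem posed at $s_n$, with groups $Q$ and $H$. As $d(H)\le d$,
there is $r\colon\hat F(A)\to H$ that erases the $b_i$ and maps
$\hat F(A')$ onto $H$. By projectivity, $\pi$ lifts along $r$ to
$s_{n+1}\colon P\to\hat F(A')$. Since $t(H)=qs_n(P)\subseteq q(F(A'))$,
we can choose $w_i\in F(A')$ with $q(w_i)=tr(a_i)$. The
endomorphism~\eqref{eq:available} being available, some nonempty product
$\tau_n$ of elements of $\mathcal S$ satisfies $q\tau_n=tr$. This solves
the problem.

The subshift generated by $(\tau_n)_n$ has group $P$ by
Proposition~\ref{p:group}. It is also generated by a sequence of
elements of $\mathcal S$, so it is linearly recurrent.
\end{proof}

The next theorem shows that finite generation is lost as soon as one
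allows superlinear growth, and that the bound in
Proposition~\ref{p:necessary}(3) is attained for every projective group
of finite rank at least two.

\begin{Thm}\label{t:slow}
Let $P$ be a countably based projective profinite group.
\begin{enumerate}
\item If $\omega(j)\to\infty$, then there is a non-periodic minimal
subshift $\cX$ with $G(\cX)\cong P$ and $|L_j(\cX)|\le j\,\omega(j)$ for
all large~$j$.
\item If $d(P)\le d$ with $2\le d<\infty$, then there is a non-periodic
minimal subshift $\cX$ with $G(\cX)\cong P$ and
$\liminf|L_j(\cX)|/j\le d-1$.
\end{enumerate}
\end{Thm}

\begin{proof}
We use Lemma~\ref{l:intertwine} with $F_n=\hat F(B_n)$ and $s_0$
trivial. All alphabets have at least two letters, and in~(2) they all
have exactly $d$. Let $(q,\pi,t)$ be the problem posed at $s_n$, with
groups $Q$ and $H$. Choose $B_{n+1}$ with at least $d(H)$ letters, an
epimorphism $r\colon\hat F(B_{n+1})\to H$, and a lift $s_{n+1}$ of
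$\pi$.

Take distinct letters $a,c\in B_n$. For $b\in B_{n+1}$, choose pairwise
distinct words $w_b\in B_n^+$ containing all letters and such that
$q(cw_bc)=tr(b)$. If $K$ is a multiple of $|Q|$ exceeding all $|w_b|$,
then $\kappa_n(b)=a^Kcw_bc$ defines a positive proper circular
substitution with $q\kappa_n=tr$. Put $\theta_n=\theta_{B_n}$. As
$\theta_n$ permutes the finite set $\Hom(F(B_n),Q)$, there are
arbitrarily large $N_n$ with $q\theta_n^{N_n}=q$. For any of them,
$\tau_n=\theta_n^{N_n}\kappa_n$ solves the problem. The subshift $\cX$
generated by $(\tau_n)_n$ then has group $P$, and it remains to say how
large $N_n$ should be.

(1) We may assume that $\omega$ is nondecreasing. Split each $\tau_n$
into its $N_n+1$ factors, obtaining a sequence of positive substitutions
$\rho_k\colon A_{k+1}^+\to A_k^+$. Let $h_k$ and $h'_k$ be the least and
the greatest length of $\rho_{0,k}(b)$ for $b\in A_k$, and put
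$\|\rho_k\|=\max_b|\rho_k(b)|$. Positivity gives $h'_k\le h_{k+1}$ and
$h_k\ge2^k$. If $h_{k-1}<j\le h_k$ and $k\geq2$, then each block of
length $j$ lies within the image of two letters of $A_k$ and starts in
the image of the first. Hence
\[
|L_j(\cX)|\le|A_k|^2h'_k\le|A_k|^2\|\rho_{k-1}\|\|\rho_{k-2}\|h'_{k-2}
\le c_kj,
\]
where $c_k=|A_k|^2\|\rho_{k-1}\|\|\rho_{k-2}\|$. Let $k_n$ be the
position of $\kappa_n$ in the sequence $(\rho_k)_k$. For
$k_n<k\le k_{n+1}$, the number $c_k$ is bounded by a constant $c'_n$
that depends only on $B_n$, $B_{n+1}$ and $\kappa_n$. These are chosen
before $N_n$, so we may require $\omega(N_n)\ge c'_n$. As
$j\ge k>N_n$, we obtain $c_k\le\omega(j)$.

(2) We use a familiar property of Arnoux-Rauzy substitutions. Denote by
$[w]$ the abelianization of a word $w$. If $\alpha$ is a product of
substitutions $\eta_a$, then there is a word $w$, possibly empty, that
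is a prefix of $\alpha(b)w$ for each letter $b$ and satisfies
\[
\sum_b[\alpha(b)]=(d-1)[w]+\sum_b[b].
\]
Indeed, the empty word works for the identity, and if $w$ works for
$\alpha$, then $\alpha(a)w$ works for $\alpha\eta_a$. Every right
infinite product of words $\alpha(b)$ begins with $w$.

Apply this to $\alpha=\theta_n^{N_n}$, and put $\phi=\tau_{0,n}$ and
$j=|\phi(w)|$. Each block of $\cX$ of length $j$ occurs in some word
$\phi(\alpha(b)w)$, starting within $\phi\alpha(b)$. Therefore
\[
|L_j(\cX)|\le\sum_b|\phi\alpha(b)|=(d-1)j+\sum_b|\phi(b)|.
\]
Since $j$ tends to infinity with $N_n$, it suffices to choose $N_n$ so
that $j\ge n\sum_b|\phi(b)|$.
\end{proof}

\section{Free profinite semigroupoids beyond the minimal case}

We recall the setting of~\cite[Section~4]{AC16}. The graph $\Sigma(\cX)$
of a subshift $\cX\subseteq A^\ZZ$ has vertex set $\cX$ and an edge
$x\to Tx$, labeled $x_0$, for each $x\in\cX$. It is the inverse limit of
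the graphs $\Sigma_{2n}(\cX)$, whose edges are labeled by their middle
letters. Let $\hat\Sigma(\cX)$ and $\hat\Sigma_{2n}(\cX)$ be the free
profinite semigroupoids over these graphs. Then $\hat\Sigma(\cX)$ is the
closed subsemigroupoid of $\varprojlim\hat\Sigma_{2n}(\cX)$ generated by
$\Sigma(\cX)$.

The labeling extends to a continuous homomorphism from
$\varprojlim\hat\Sigma_{2n}(\cX)$ to $\Om A$.
By~\cite[Lemma~4.6]{AC16}, an edge $x\to y$ with finite label is a path
of $\Sigma(\cX)$, and an infinite label of an edge $x\to y$ has all
$x_{[0,k]}$ as prefixes and all $y_{[-k,-1]}$ as suffixes.

The example below exploits the difference between chain recurrence and
generalized recurrence in topological dynamics (cf.~\cite{Ak}).

\begin{Thm}\label{t:sgpd}
There is a mixing subshift $\cX$ such that
$\hat\Sigma(\cX)\ne\varprojlim\hat\Sigma_{2n}(\cX)$.
\end{Thm}

\begin{proof}
For $\alpha\in[0,1]$, let $W_\alpha$ be the set of words over $\{0,1\}$
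all of whose factors $v$ satisfy $\bigl||v|_1-\alpha|v|\bigr|\le2$. If
$W_\alpha\cap W_\beta$ is infinite, then $\alpha=\beta$. Let $\cX$
consist of the sequences over $\{0,1,\#\}$ in which every block without
$\#$ belongs to some $W_\alpha$. Any two blocks of $\cX$ may be joined
by any positive power of $\#$, so $\cX$ is mixing.

Let $S$ be the subgraph of $\varprojlim\hat\Sigma_{2n}(\cX)$ with all
the vertices, and with those edges whose label either contains $\#$ or
has all its finite factors in a single $W_\alpha$. It contains
$\Sigma(\cX)$. It is closed, because $[0,1]$ is compact and having a
given finite factor is a clopen condition.

We check that $S$ is a subsemigroupoid. Take edges $x\to y$ and $y\to z$
of $S$, with labels $u$ and $v$ not containing $\#$. Let $y'$ be the
restriction of $y$ to the positions $i$ with $-|u|\le i<|v|$, where the
lengths may be infinite. It does not contain $\#$, so by compactness all
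its blocks lie in a single $W_\beta$. Each finite factor of $uv$ is a
factor of $u$, a factor of $v$, or a block of $y'$
(cf.~\cite[Lemma~8.2]{AV}). If $u$ is finite, it is itself a block of
$y'$. If $u$ is infinite with finite factors in $W_\alpha$, then its
finite suffixes lie in $W_\alpha\cap W_\beta$, so that $\alpha=\beta$.
The same applies to $v$. Thus all finite factors of $uv$ lie in
$W_\beta$. We conclude that $\hat\Sigma(\cX)\subseteq S$.

Now fix $n$ and put $N=2n+1$. For $i\in\ZZ$, let $\alpha_i$ be the point
of $[0,1]$ nearest to $i/N^2$. Put $s_j=\sum_{i<j}\alpha_i$ and
$x_j=\lfloor s_{j+1}\rfloor-\lfloor s_j\rfloor$. For a factor
$v=x_{[j,j+k-1]}$ of $x_{[i,i+N-1]}$, the number $s_{j+k}-s_j$ is within
$1$ of both $|v|_1$ and $k\alpha_i$. So
$x_{[i,i+N-1]}\in W_{\alpha_i}$ for all $i$, and these words are edges
of $\Sigma_{2n}(\cX)$. They give a path from $0^{2n}$ to $1^{2n}$ whose
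label does not contain~$\#$.

The sets of edges $0^{2n}\to1^{2n}$ of $\hat\Sigma_{2n}(\cX)$ whose
labels do not contain $\#$ therefore form an inverse sequence of
nonempty compact sets. An element of its limit is an edge from the
constant sequence $0$ to the constant sequence $1$. Its label is
infinite, does not contain $\#$, and has $0^k$ and $1^k$ as factors for
all $k$. This edge does not belong to~$S$.
\end{proof}

\end{document}
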